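\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A Necessary and Sufficient Condition\\ for Stationary Gaussian Rough Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gaussian rough paths are usually constructed under sufficient conditions on the covariance. For processes with stationary increments we find the exact condition. A centered Gaussian process with $d\geq 2$ independent, identically distributed components has a natural rough path lift if and only if its variance function $v(t)=\E|X_t|^2$ has a square integrable derivative near $0$. (No H\"older, concavity or sign assumptions are made.) The alternative is complete: either smooth approximations of the noise lead to a limit for every differential equation, or they fail to be tight whenever the vector fields do not commute at the starting point. After a deterministic correction of the area, the same condition is sufficient for arbitrarily correlated components, and it remains necessary for non-degenerate ones. Finally, we determine the size of the lift on small intervals and its critical variation exponent, and show that it always has finite variation of Taylor type with a Gauss tail.
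\end{abstract}

\section{Introduction}

A Gaussian signal can drive differential equations once its iterated integrals exist and are regular enough, that is, once it lifts to a \textit{rough path} in the sense of Lyons \cite{Lyons}. Coutin and Qian \cite{CQ} proved that fractional Brownian motion lifts when $H>1/4$, and that the L\'evy area of its dyadic approximations diverges otherwise. Friz and Victoir \cite{FV10} gave the standard general criterion: the covariance should have finite two-dimensional $\varrho$-variation for some $\varrho<2$. For stationary increments this was verified by Friz, Gess, Gulisashvili and Riedel \cite{FGGR} under concavity assumptions, and Gassiat and Klose \cite{GK} obtained lifts from regularity of the Cameron--Martin space. Friz and Oberhauser \cite{FO} studied the exact variation of such lifts and proved its Gaussian integrability by isoperimetry.

These criteria are sufficient only, and they are formulated for independent components. They leave open which Gaussian processes \textit{are} rough paths. We answer this question for processes with stationary increments. The answer is a Sobolev condition on one function of one variable (condition \ref{Cond} below), and it has three features.

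\begin{itemize}
\item[(i)] Nothing lies between L\'evy's area and the full rough path. If the area exists in the weakest natural sense, then all iterated integrals exist, with H\"older regularity of every order below $1/4$.

\item[(ii)] If the condition fails, the failure is not confined to special equations. It affects every system whose vector fields do not commute.

\item[(iii)] Independence of the components is not needed for the construction.
\end{itemize}

We state the result first for independent copies of one process. A \textit{mollifier} is a function $\rho\in C_c^\infty(\R)$ with $\int\rho=1$. We put $\rho_\eps=\eps^{-1}\rho(\cdot/\eps)$ and $X^\eps=X*\rho_\eps$. Given vector fields $V_1,\dots,V_d\in C_b^\infty$ on some $\R^e$, consider the Wong--Zakai approximations
\begin{equation}
\dot Y^\eps_t=\sum_{i=1}^dV_i(Y_t^\eps)\,\dot X_t^{\eps,i},\qquad Y_0^\eps=y_0,\qquad t\in[0,1].  \label{EqWZ}
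\end{equation}
Rough path notation is recalled in appendix \ref{App}.

\begin{theorem}[Characterization of stationary Gaussian rough paths]
\label{ThMain}Let $X^1,\dots,X^d$, $d\geq2$, be independent copies of a continuous centered Gaussian process on $\R$ with stationary increments and $X_0=0$. Set $v(t)=\E (X_t^1)^2$ and fix a mollifier. The following are equivalent.
\begin{enumerate}
\item[(a)] For some $r>0$, $v$ is absolutely continuous on $[0,r]$ and
\begin{equation*}
\int_0^rv'(t)^2\,\dd t<\infty.
\end{equation*}

\item[(b)] There is a measurable functional $I$ of the path such that, for every smooth $k:\R\to\R$ for which $ke_1$ is a Cameron--Martin path of $X$,
\begin{equation}
I(X+ke_1)=I(X)+\int_0^1k\,\dd X^2\quad\text{a.s.}  \label{EqNatural}
\end{equation}

\item[(c)] For all $N\geq2$ and $\alpha<1/4$, the step-$N$ signature of $X^\eps$ converges as $\eps\to0$ in $\alpha$-H\"older rough path distance, in every $L^q$, $q<\infty$.

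\item[(d)] For all vector fields and all $y_0$, the solutions of (\ref{EqWZ}) converge uniformly, in probability.

\item[(e)] For some vector fields and some $y_0$ at which a bracket $[V_i,V_j]$ does not vanish, the solutions of (\ref{EqWZ}) are tight in $C([0,1],\R^e)$ along some sequence $\eps\to0$.
\end{enumerate}
In this case the limit $\X$ in (c) does not depend on the mollifier, and for all $h>0$
\begin{equation}
\E\sup_{0\leq s<t\leq h}\Vert\X_{s,t}\Vert^4\asymp h\int_0^hv'(t)^2\,\dd t,  \label{EqSize}
\end{equation}
with constants depending only on $d$ and $N$.
\end{theorem}

Property (b) is the least one can ask of an integral $\int_0^1X^1\dd X^2$. It holds for any limit in probability of the integrals of mollified or piecewise linear paths, along any subsequence and after subtracting any constants. For fractional Brownian motion $v'(t)=2Ht^{2H-1}$, so that (a) reads $H>1/4$. For a random Fourier series whose coefficients have variances $a_n$, it reads $\sum n^2a_n^2<\infty$.

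\begin{remark}
\textbf{(Warning)} The size of $v$ does not decide the matter. For every $H\in(1/4,1/2]$ there is a process with $v(t)\asymp t^{2H}$ near $0$ for which all five statements fail; see section \ref{SecExamples}. Also, we do not claim that no rough path above $X$ exists when (a) fails. Abstract extensions exist above all H\"older paths \cite{LV}, but they cannot satisfy (\ref{EqNatural}).
\end{remark}

The main step is a deterministic inequality (theorem \ref{ThPairing}). Wick's formula writes a moment of iterated integrals as a sum over pairings of integrals of products of $v''$. Expansions of this kind were used by Magnen and Unterberger \cite{MU}, and by Cass and Ferrucci \cite{CF}, who integrate out consecutive pairs in order to reach $H>1/4$. We integrate out one point of \textit{every} pair, in an order which depends on the outcome of the previous integration. What remains is a product of trees and cycles in $v'$, and these are controlled by the $L^2$ norm alone. All levels of the signature are treated at once, and the critical case costs nothing extra.

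Correlated components are handled in theorems \ref{ThLift} and \ref{ThNatural}. They may require a divergent correction of the mean area, as in the examples of \cite{FGL,BCF}. For fractional Brownian motion, an obstruction related to (b) was found by Cheridito and Nualart \cite{CN}. The mechanism behind (e) is the domination of the first level by a diverging area, which Hairer \cite{Hairer} exhibited for fractional noise of vanishing amplitude. In section \ref{SecVar} we return to the questions of \cite{FO} on variation and integrability. Stationarity is used throughout; a characterization for general covariances remains open.

\section{An Estimate for Paired Simplex Integrals}

Consider $2m$ points, divided into totally ordered subsets which we call \textit{chains}. For $h>0$ let $\Delta$ be the set of $u\in[0,h]^{2m}$, indexed by the points, which are increasing along each chain. A \textit{pairing} $\pi$ divides the points into $m$ ordered pairs $e=(a,b)$. A pair is \textit{internal} if both points lie in the same chain, and then we agree that $a$ precedes $b$. It is \textit{consecutive} if moreover $b$ is the successor of $a$.

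For a set $F\subset\pi$ of consecutive pairs, let $\Delta^F$ be the analogue of $\Delta$ in which the two points of each pair in $F$ are merged into one. Given smooth functions $\theta_e:\R\to\R$, $e\in\pi$, define
\begin{equation}
J_\pi=\sum_F\ \prod_{e\in F}\theta_e(0)\int_{\Delta^F}\ \prod_{e=(a,b)\in\pi\setminus F}\theta_e'(u_b-u_a)\,\dd u.  \label{EqJ}
\end{equation}
This is multilinear in the $\theta_e$. If $\theta_e(0)=0$ for all internal pairs, which will be the case for independent components, only $F=\emptyset$ contributes.

\begin{theorem}[Pairing estimate]
\label{ThPairing}For every system of chains and every pairing,
\begin{equation*}
|J_\pi|\leq2^m\prod_{e\in\pi}\sqrt h\,|\theta_e|_{L^2(-h,h)}.
\end{equation*}
\end{theorem}

\begin{proof}
In the first two steps we assume that $\theta_e(0)=0$ for all internal pairs.

\underline{Step 1:} We process the pairs one at a time. To process $e$ means to \textit{remove} one of its points by integration and to \textit{keep} the other. Suppose that the variable of the point to be removed occurs in no factor other than $\theta_e'$. It ranges over the interval between its two present neighbours in its chain, where a missing neighbour is replaced by $0$ or $h$. The integral over this variable is therefore a sum of two terms. In each of them $\theta_e'$ is replaced by
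\begin{equation}
\pm\theta_e\bigl(\pm(x_e-z_e)\bigr),  \label{EqFactor}
\end{equation}
where $x_e$ is the variable of the kept point and $z_e$ is one of the two neighbours. We call $z_e$ the \textit{parent} of $x_e$. The variables which have not been removed are still ordered along the chains. We continue with each of the two terms separately.

We choose the order so that the following holds after each step:
\begin{quote}
every parent is $0$, $h$ or a kept variable, except that the most recent parent may be a point of an unprocessed pair.
\end{quote}
If the exception occurs, we process that pair next; we keep the point which is a parent and remove the other one. Otherwise we take any unprocessed pair and remove either of its points. In both cases the removed variable is not a parent, so it occurs only in its own factor and the integration is possible. After the step all earlier parents are constants or kept variables, so the property persists.

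After $m$ steps $J_\pi$ is a sum of $2^m$ terms. Each is the integral of the product of the factors (\ref{EqFactor}) over a subset of $[0,h]^m$, in the variables $(x_e)_{e\in\pi}$, and each $z_e$ is a constant or one of these variables. If $z_e$ is $x_e$ itself, then $e$ is internal and the term vanishes because $\theta_e(0)=0$.

\underline{Step 2:} In a remaining term we take absolute values and integrate over all of $[0,h]^m$. A variable $x_e$ which is not a parent occurs only in its own factor, and
\begin{equation*}
\sup_{z\in[0,h]}\int_0^h|\theta_e(\pm(x-z))|\,\dd x\leq\sqrt h\,|\theta_e|_{L^2(-h,h)}.
\end{equation*}
We remove such variables and their factors for as long as possible. Then every variable that is left is the parent of a variable that is left. The parent map is thus a permutation of these variables, and it has no fixed points. The integral over one of its cycles is the trace of a product of at least two integral operators on $L^2[0,h]$, with kernels $|\theta_e(\pm(x-z))|$. Such a trace is at most the product of the Hilbert--Schmidt norms, and each of these is at most $\sqrt h\,|\theta_e|_{L^2(-h,h)}$. This proves the estimate.

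\underline{Step 3:} In general, take a smooth $\chi:\R\to[0,1]$ which vanishes near $0$ and equals $1$ outside $(-1,1)$. For internal $e$, replace $\theta_e(t)$ by $\theta_e(t)\chi(t/\eta)$. This does not increase the $L^2$ norm and the previous steps apply. It remains to show that the resulting integral over $\Delta$ tends to (\ref{EqJ}) as $\eta\to0$.

The new derivative is $\theta_e'(t)\chi(t/\eta)+\eta^{-1}\theta_e(t)\chi'(t/\eta)$. Expand the product, and let $F$ be the set of internal pairs for which the second summand is chosen. For $e=(a,b)\in F$ substitute $u_b=u_a+\eta y_e$ with $y_e\in[0,1]$. The integrand is now bounded uniformly in $\eta$. For almost every value of the remaining variables $u$, these are distinct and lie in $(0,h)$. If some pair in $F$ is not consecutive, a third point has to lie between $u_a$ and $u_a+\eta y_e$, which is impossible for small $\eta$. Otherwise the indicator function of $\Delta$ tends to that of $\Delta^F$. Since $\int_0^1\chi'=1$, dominated convergence gives the term of (\ref{EqJ}) which belongs to $F$.
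\end{proof}

\section{Existence of the Lift\label{SecLift}}

From now on $X$ is a continuous centered Gaussian process in $\R^d$, indexed by $\R$, with stationary increments $X_{s,t}=X_t-X_s$ and $X_0=0$. The components may be correlated. The spectral representation reads
\begin{equation*}
\E\bigl[X^i_{s,t}X^j_{s',t'}\bigr]=\int_\R\Bigl(\int_s^te^{-\mathrm iu\xi}\dd u\Bigr)\Bigl(\int_{s'}^{t'}e^{\mathrm iu\xi}\dd u\Bigr)\nu_{ij}(\dd\xi).
\end{equation*}
Here $\nu$ takes values in the non-negative Hermitian matrices, $\nu(-\dd\xi)=\overline{\nu(\dd\xi)}$, and the even measure $|\nu|:=\tr\nu$ integrates $(1+\xi^2)^{-1}$. If the components are independent, $\nu$ is diagonal and real. We write $\hat f(\xi)=\int e^{-\mathrm it\xi}f(t)\dd t$.

\begin{condition}
\label{Cond}For some $r>0$ the function $t\mapsto\E|X_t|^2$ is absolutely continuous on $[0,r]$, with derivative in $L^2(0,r)$.
\end{condition}

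\subsection{Spectral Form}

\begin{lemma}
\label{LemSpec}Condition \ref{Cond} is equivalent to
\begin{equation}
\sum_{n\geq1}n^{-2}\,|\nu|\bigl([n,n+1)\bigr)^2<\infty.  \label{EqSpec}
\end{equation}
In this case the real matrix-valued function
\begin{equation}
\theta(t)=\lim_{R\to\infty}\int_{|\xi|\leq R}\frac{e^{\mathrm it\xi}-1_{|\xi|<1}}{\mathrm i\xi}\,\nu(\dd\xi)  \label{EqTheta}
\end{equation}
exists in $L^2_{\mathrm{loc}}(\R)$. It satisfies $\theta(-t)=-\theta(t)^T$ and $2\tr\theta(t)=\frac{\dd}{\dd t}\E|X_t|^2$. If $\nu$ is real, $\theta$ is odd.
\end{lemma}

\begin{proof}
Assume (\ref{EqSpec}). Given $T$, choose an integrable $w\geq1_{[-T,T]}$ with $\hat w$ supported in $[-1,1]$, for instance a multiple of a Fej\'er kernel. Let $f$ be an entry of the part of the integral (\ref{EqTheta}) over $R<|\xi|\leq R'$, with $R\geq2$. The variation of $\nu_{ij}$ is at most $|\nu|$, so
\begin{equation*}
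\int w|f|^2\leq C\iint_{\substack{|\xi|,|\zeta|>R\\ |\xi-\zeta|\leq1}}\frac{|\nu|(\dd\xi)\,|\nu|(\dd\zeta)}{|\xi\zeta|}\leq C\sum_{n\geq R-1}n^{-2}|\nu|\bigl([n,n+1]\bigr)^2.
\end{equation*}
Hence the limit exists. The symmetries follow from those of $\nu$. The formula for $\tr\theta$ follows on integrating (\ref{EqTheta}) in $t$, and it gives condition \ref{Cond}.

Conversely, assume condition \ref{Cond}. The process $X^\eps$ has spectral measure $\nu^\eps=|\hat\rho(\eps\xi)|^2\nu$. The function
\begin{equation*}
f_\eps(t)=\frac12\frac{\dd}{\dd t}\E|X^\eps_{0,t}|^2=\int\frac{\sin t\xi}{\xi}\,|\nu^\eps|(\dd\xi)
\end{equation*}
is a mollification of $\frac12\frac{\dd}{\dd t}\E|X_t|^2$, and so it stays bounded in $L^2(-r/2,r/2)$ as $\eps\to0$. Take a smooth even $g\neq0$, supported in $(-r/2,r/2)$, with $\hat g\geq0$. The function $w(t)=-g'(t)/t$ is smooth, and $\hat w(\xi)=\int_{|\xi|}^\infty s\hat g(s)\dd s$ is positive and decreases to $0$ as $|\xi|\to\infty$. We have
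\begin{equation*}
\int wf_\eps^2=\iint\frac{\hat w(\xi-\zeta)-\hat w(\xi+\zeta)}{2\xi\zeta}\,|\nu^\eps|(\dd\xi)\,|\nu^\eps|(\dd\zeta).
\end{equation*}
The left-hand side is bounded. The integrand on the right is non-negative, and it is at least $cn^{-2}$ on $[n,n+1)^2$ for large $n$. Fatou's lemma gives (\ref{EqSpec}).
\end{proof}

\subsection{Convergence of Smooth Approximations}

Assume condition \ref{Cond} and write $\check\rho(t)=\rho(-t)$. If $\tilde X^\delta$ is obtained from a second mollifier $\tilde\rho$, then
\begin{equation}
\E\bigl[\dot X_s^{\eps,i}\,\dot{\tilde X}{}_t^{\delta,j}\bigr]=(\theta_{ij}*\check\rho_\eps*\tilde\rho_\delta)'(t-s).  \label{EqCov}
\end{equation}
Put $\theta^\eps=\theta*\check\rho_\eps*\rho_\eps$ and $C^\eps=\theta^\eps(0)$. Since $\check\rho_\eps*\rho_\eps$ is even, $C^\eps$ is antisymmetric, and we regard it as an element of $(\R^d)^{\otimes2}$. Define the $G^N(\R^d)$-valued process $\X^\eps$ by
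\begin{equation}
\frac{\dd}{\dd t}\X_t^\eps=\X_t^\eps\otimes\bigl(\dot X_t^\eps+C^\eps\bigr),\qquad\X_0^\eps=1.  \label{EqRenorm}
\end{equation}
If $\nu$ is real, then $C^\eps=0$ and $\X^\eps$ is the ordinary signature of $X^\eps$. With $|\theta|=\max_{i,j}|\theta_{ij}|$, set
\begin{equation*}
\omega(h)=h\int_{-h}^h|\theta(t)|^2\,\dd t,
\end{equation*}
and define $\omega^\eps$ in the same way from $\theta^\eps$. In the setting of theorem \ref{ThMain}, $\theta$ is $v'/2$ times the identity and $\omega(h)=\frac h2\int_0^hv'(t)^2\dd t$.

\begin{theorem}
\label{ThLift}Let $X$ satisfy condition \ref{Cond}. For all $N\geq2$ and $\alpha<1/4$, on every compact interval, $\X^\eps$ converges in $\alpha$-H\"older rough path distance, in every $L^q$, to a process $\X$ which does not depend on the mollifier. For $p>4$, $q\geq1$, $h>0$ and $s\in\R$,
\begin{equation}
\Bigl|\,\Vert\X\Vert_{p\text{-var};[s,s+h]}\Bigr|_{L^q}\leq C\sqrt q\;\omega(h)^{1/4},  \label{EqUpper}
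\end{equation}
where $C=C(d,N,p)$. The same bound holds for $\X^\eps$, with $\omega^\eps$ in place of $\omega$.
\end{theorem}

\begin{proof}
Fix a word $w$ of length $m\leq N$ and regard its positions as a chain. Iterating (\ref{EqRenorm}) shows that the coordinate $\X_{0,h}^{\eps,w}$ is a sum over all sets $F$ of disjoint consecutive pairs of positions. The term of $F$ is an integral over the simplex in which these pairs are merged. A merged pair with letters $i,j$ contributes the factor $C^\eps_{ij}=\theta^\eps_{ij}(0)$, and every other position, with letter $i$, contributes $\dot X^{\eps,i}$.

Multiply by the same expansion for $\tilde\X^{\delta}$ and apply Wick's formula to the unmerged positions. Together with the merged pairs, they form a pairing of the $2m$ points of two chains. By (\ref{EqCov}) and (\ref{EqJ}),
\begin{equation}
\E\bigl[\X_{0,h}^{\eps,w}\,\tilde\X_{0,h}^{\delta,w}\bigr]=\sum_\pi J_\pi.  \label{EqWick}
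\end{equation}
Here the function $\theta_e$ of a pair with letters $i,j$ is $\theta_{ij}$ convolved with $\check\rho_\eps*\rho_\eps$, with $\check{\tilde\rho}_\delta*\tilde\rho_\delta$ or with $\check\rho_\eps*\tilde\rho_\delta$, according as the pair lies in the first chain, lies in the second, or goes from the first to the second.

By theorem \ref{ThPairing}, $J_\pi$ extends to a continuous multilinear form on $L^2(-h,h)$. All three convolutions tend to $\theta_{ij}$ in this space. Hence (\ref{EqWick}) has a limit as $\eps,\delta\to0$, and the limit is the same for all choices of $\rho$ and $\tilde\rho$. It follows that $\E(\X_{0,h}^{\eps,w}-\tilde\X_{0,h}^{\delta,w})^2\to0$. By stationarity, all increments of $\X^\eps$ converge in $L^2$, and their limits do not depend on the mollifier.

Taking the two factors in (\ref{EqWick}) equal, theorem \ref{ThPairing} also gives $\E(\X_{s,t}^{\eps,w})^2\leq C_m\,\omega^\eps(t-s)^{m/2}$. By (A1) and (A2) of the appendix,
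\begin{equation*}
\bigl|\,\Vert\X^\eps_{s,t}\Vert\,\bigr|_{L^q}\leq C\sqrt q\;\omega^\eps(t-s)^{1/4}\leq C\sqrt q\;\omega^\eps(h)^{1/4}\Bigl(\frac{t-s}h\Bigr)^{1/4},\qquad0<t-s\leq h,
\end{equation*}
where we used that $\omega^\eps(h)/h$ is non-decreasing. Since $\omega^\eps(h)\to\omega(h)$, the convergence follows from (A4), and the last display holds for $\X$ with $\omega$. Rescaling $[s,s+h]$ to $[0,1]$ and applying (A3) with exponent $1/p$ gives (\ref{EqUpper}).
\end{proof}

\begin{remark}
\label{RemSmooth}If $\nu$ is real, the bound for $\X^\eps$ does not require condition \ref{Cond}. Its proof uses only that the covariance of $\dot X^\eps$ is the derivative of the smooth odd function $\theta^\eps(t)=\int\xi^{-1}\sin(t\xi)\,\nu^\eps(\dd\xi)$.
\end{remark}

\subsection{A Lower Bound for the Area}

The next lemma shows that $\omega$ cannot be replaced by anything smaller. We write $\bar v(h)=\sup_{0\leq t\leq h}v(t)$.

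\begin{lemma}
\label{LemLower}Let $X^1,X^2$ be independent copies of a scalar process with variance function $v$ which satisfies condition \ref{Cond}. Put $\theta=v'/2$ and $I_t=\X_{0,t}^{12}$, which equals $\int_0^tX^1\dd X^2$ if the paths are smooth. Then
\begin{equation}
\E I_t^2=2\int_0^t(t-u)\theta(u)^2\,\dd u+\int_0^t\theta(u)v(t-u)\,\dd u.  \label{EqAreaVar}
\end{equation}
Consequently, with an absolute constant $C$,
\begin{equation}
\omega(h)\leq2\,\E I_{2h}^2+3\bar v(2h)^2\leq C\bigl(\E I_h^2+\bar v(h)^2\bigr).  \label{EqLower}
\end{equation}
\end{lemma}

\begin{proof}
By theorem \ref{ThLift} we may assume that the paths are smooth. Let $I_t'=\int_0^tX^2\dd X^1$. Since $I_t+I_t'=X_t^1X_t^2$, symmetry gives $\E I_t^2+\E I_tI_t'=v(t)^2/2$. We have $\E[X^1_u\dot X^1_s]=\theta(s)+\theta(u-s)$, and $\theta$ is odd. Therefore
\begin{equation*}
\E I_tI_t'=\int_0^t\!\!\int_0^t\bigl(\theta(s)+\theta(u-s)\bigr)\bigl(\theta(u)-\theta(u-s)\bigr)\,\dd s\,\dd u.
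\end{equation*}
The product $\theta(s)\theta(u)$ contributes $v(t)^2/4$, and $-\theta(u-s)^2$ contributes $-2\int_0^t(t-u)\theta(u)^2\dd u$. The two mixed terms are equal, and their sum is
\begin{equation*}
\int_0^t\theta(u)\bigl(v(u)-v(t-u)\bigr)\dd u=\frac{v(t)^2}4-\int_0^t\theta(u)v(t-u)\,\dd u.
\end{equation*}
This proves (\ref{EqAreaVar}).

Now take $t=2h$. The first term in (\ref{EqAreaVar}) is at least $2h\int_0^h\theta^2=\omega(h)$. An integration by parts on $[h,2h]$ turns the second term into
\begin{equation*}
2\int_0^h\theta(u)v(2h-u)\,\dd u-\frac{v(h)^2}2\geq-\sqrt{2\omega(h)}\;\bar v(2h)-\frac{\bar v(2h)^2}2\geq-\frac{\omega(h)}2-\frac32\bar v(2h)^2.
\end{equation*}
This gives the first inequality in (\ref{EqLower}). For the second, Chen's relation and stationarity give $|I_{2h}|_{L^2}\leq2|I_h|_{L^2}+v(h)$, and the triangle inequality gives $\bar v(2h)\leq4\bar v(h)$.
\end{proof}

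\section{Variation Regularity and Integrability\label{SecVar}}

Let $L(x)=\log\log(1/x)$ for $x\leq e^{-e}$ and $L(x)=1$ otherwise. As in \cite{FO}, consider the functions of Taylor type
\begin{equation*}
\psi_{p,2}(x)=x^pL(x)^{-p/2},\qquad\varphi_{p,2}(h)=h^{1/p}L(h)^{1/2}.
\end{equation*}
The $\psi$-variation ``norm'' $\Vert\X\Vert_{\psi\text{-var};[0,1]}$ is the infimum of all $\lambda>0$ such that $\sum_i\psi(\Vert\X_{t_i,t_{i+1}}\Vert/\lambda)\leq1$ for every dissection of $[0,1]$.

\begin{theorem}
\label{ThVar}Let $X$ satisfy condition \ref{Cond}, and let $N\geq2$ and $1\leq p\leq4$. If
\begin{equation}
\omega(h)=O(h^{4/p})\quad\text{as }h\to0,  \label{EqOmegaP}
\end{equation}
which is always true for $p=4$, then $\Vert\X\Vert_{\psi_{p,2}\text{-var};[0,1]}$ has a Gauss tail. Conversely, if the components are independent and identically distributed, $d\geq2$, and $\X$ has a.s.\ finite $p$-variation, then (\ref{EqOmegaP}) holds.
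\end{theorem}

\begin{proof}
Write $\psi=\psi_{p,2}$ and $\varphi=\varphi_{p,2}$, and put
\begin{equation*}
M(t)=\sup\bigl\{\Vert\X_{r,s}\Vert/\varphi(s-r):0\leq r\leq t\leq s\leq1,\ r<s\bigr\}.
\end{equation*}
An interval which contains $t$ and has length in $(2^{-j-1},2^{-j}]$ lies in $[t-2^{-j},t+2^{-j}]$. By (\ref{EqUpper}) and (\ref{EqOmegaP}), $\PP(M(t)>\lambda)\leq C\sum_{j\geq0}\exp(-c\lambda^2\log(j+2))$. Hence $|M(t)|_{L^q}\leq C\sqrt q$, uniformly in $t$.

Next, for $x>0$ and $0<h\leq1$,
\begin{equation*}
\psi\bigl(x\varphi(h)\bigr)\leq Ch\,(x^p+x^{2p}).
\end{equation*}
Indeed, if $x\leq h^{-1/(2p)}$ then $L(x\varphi(h))\geq cL(h)$, and otherwise $L(h)\leq Cx^2$. Apply this to an interval of a dissection, with $x=M(t)/\lambda$, and average over $t$ in that interval. Summation gives
\begin{equation*}
\sum_i\psi\bigl(\Vert\X_{t_i,t_{i+1}}\Vert/\lambda\bigr)\leq C\int_0^1\Bigl(\bigl(M(t)/\lambda\bigr)^p+\bigl(M(t)/\lambda\bigr)^{2p}\Bigr)\dd t.
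\end{equation*}
Thus $\Vert\X\Vert_{\psi\text{-var};[0,1]}\leq C|M|_{L^{2p}[0,1]}$. By Minkowski's inequality the $L^q(\PP)$ norm of the right-hand side is $O(\sqrt q)$, which is the Gauss tail.

For the converse let $T_h=\sum_{0\leq j<[1/h]}\Vert\X_{jh,(j+1)h}\Vert^p$, for $h\leq1$. By (A1) and (A2), all moments of $\Vert\X_{0,h}\Vert$ are comparable. Hence $|T_h|_{L^2}\leq C\,\E T_h$, and $\PP(T_h\geq\E T_h/2)\geq c$ by the Paley--Zygmund inequality. Since $\sup_hT_h<\infty$ a.s., the expectations $\E T_h$ are bounded. So $\E\Vert\X_{0,h}\Vert^4=O(h^{4/p})$, and (\ref{EqLower}) gives (\ref{EqOmegaP}).
\end{proof}

\begin{remark}
In the setting of theorem \ref{ThMain}, the critical variation exponent of $\X$ is therefore the infimum of all $p\geq1$ with $\int_0^hv'(t)^2\dd t=O(h^{4/p-1})$. The function $\psi_{p,2}$ cannot be improved in general, by the results of Taylor \cite{Taylor} and Kawada--K\^ono \cite{KK} for Brownian and fractional Brownian motion. In contrast to \cite{FO}, no regularity of Cameron--Martin paths has been used.
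\end{remark}

\section{Applications}

\subsection{Existence of L\'evy's Area}

We call $X$ \textit{non-degenerate} if $\nu\geq c|\nu|\,\mathrm{Id}$ as matrix-valued measures, for some $c>0$. Independent, identically distributed components have this property with $c=1/d$.

\begin{theorem}
\label{ThNatural}Let $d\geq2$ and let $X$ be non-degenerate. A measurable functional with property (\ref{EqNatural}) exists if and only if condition \ref{Cond} holds.
\end{theorem}

\begin{proof}
Under condition \ref{Cond}, take $I=\X_{0,1}^{12}$. Replacing $X$ by $X+ke_1$ adds $\int_0^1k^\eps_{0,u}\dd X_u^{\eps,2}$ to $\X^{\eps,12}_{0,1}$, and this tends to $\int_0^1k\,\dd X^2$. The laws of $X$ and $X+ke_1$ are equivalent, so the convergence in probability of $\X^{\eps,12}_{0,1}$ holds under both. This gives (\ref{EqNatural}).

Conversely, let $I$ be given. Let $Z$ and $\tilde Z$ be copies of the smooth scalar process with spectral measure $c1_{[-R,R]}|\nu|$, independent of each other and of $X$. Let $(k_n)$ be an orthonormal basis of the Cameron--Martin space of $Z$; its elements are smooth. The covariance of $X$ dominates that of $Ze_1$. Hence the $k_ne_1$ are Cameron--Martin paths of $X$, and for each finite $n_0$ we can realize $X$ as
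\begin{equation*}
X=X'+\sum_{n\leq n_0}g_nk_ne_1,
\end{equation*}
where the $g_n$ are independent standard Gaussians, independent of $X'$. The variables $b_n=\int_0^1k_n\dd X^2$ depend only on $X'$.

By (\ref{EqNatural}) and Fubini's theorem, for almost every $X'$ the function $G(x)=I(X'+\sum x_nk_ne_1)$ satisfies $G(x+y)=G(x)+\sum y_nb_n$ for almost all $x,y\in\R^{n_0}$. It is thus affine almost everywhere, and $I(X)$ is the sum of $\sum g_nb_n$ and a function of $X'$. Consequently
\begin{equation*}
\bigl|\E e^{\mathrm i\lambda I(X)}\bigr|\leq\E\exp\Bigl(-\frac{\lambda^2}2\sum_{n\leq n_0}b_n^2\Bigr).
\end{equation*}
Fix $\lambda>0$ so small that the left-hand side is at least $3/4$. Then $\sum_{n\leq n_0}b_n^2\leq2\lambda^{-2}\log2$ with probability at least $1/2$. The vector $(b_n)$ is centered Gaussian, so the second moment of its norm is at most an absolute constant times the square of a median. Thus $\sum_n\E b_n^2\leq K$, with $K$ independent of $R$.

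Expanding $Z$ in the basis $(k_n)$, and using that $\nu_{22}$ dominates the spectral measure of $\tilde Z$, we obtain
\begin{equation*}
K\geq\sum_n\E b_n^2=\E\Bigl(\int_0^1Z\,\dd X^2\Bigr)^2\geq\E\Bigl(\int_0^1Z\,\dd\tilde Z\Bigr)^2.
\end{equation*}
As $R\to\infty$, the variance function $v_R$ of $Z$ increases to $c\,\E|X_t|^2$. By (\ref{EqLower}) with $h=1/2$, the derivatives $v_R'$ are bounded in $L^2(0,1/2)$. Weak compactness gives condition \ref{Cond}.
\end{proof}

\subsection{The Wong--Zakai Alternative}

Under condition \ref{Cond}, theorem \ref{ThLift} and the continuity theorem (A5) show that the solutions of
\begin{equation*}
\dot Y^\eps=\sum_iV_i(Y^\eps)\dot X^{\eps,i}+\sum_{i<j}C_{ij}^\eps\,[V_i,V_j](Y^\eps)
\end{equation*}
converge uniformly in probability to the solution of the rough differential equation driven by $\X$. The drift is absent when $\nu$ is real. We now show what happens when the condition fails. The idea is to look at the time scale on which the approximate area has a fixed small size. Estimate (\ref{EqUpper}) still controls the equation on that scale, although no limiting rough path exists.

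\begin{theorem}
\label{ThBlowUp}Let the components of $X$ be independent and identically distributed, and suppose that condition \ref{Cond} fails. If $[V_i,V_j](y_0)\neq0$ for some $i,j$, then there are $\kappa>0$ and deterministic times $\tau_\eps\to0$ such that the solutions of (\ref{EqWZ}) satisfy
\begin{equation*}
\liminf_{\eps\to0}\ \PP\bigl(|Y^\eps_{\tau_\eps}-y_0|\geq\kappa\bigr)>0.
\end{equation*}
\end{theorem}

\begin{proof}
Let $v^\eps$ be the variance function of one component of $X^\eps_{0,\cdot}$. Then $\omega^\eps(h)=\frac h2\int_0^h((v^\eps)')^2$. We have $v^\eps\to v$ pointwise and $v^\eps\leq|\rho|_{L^1}^2v$. For each $h>0$, $\omega^\eps(h)\to\infty$ as $\eps\to0$; otherwise weak compactness would give condition \ref{Cond}.

Fix $\delta\in(0,1)$. The constants below do not depend on $\delta$ or $\eps$. For small $\eps$ choose $\tau=\tau_\eps$ with $\omega^\eps(\tau)=\delta^4$. Then $\tau_\eps\to0$, and hence $\bar v^\eps(\tau)\to0$. Let
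\begin{equation*}
A^{ij}=\tfrac12\bigl(\X^{\eps,ij}_{0,\tau}-\X^{\eps,ji}_{0,\tau}\bigr),\qquad\Xi=\sum_{i<j}[V_i,V_j](y_0)\,A^{ij}.
\end{equation*}
We have $A^{12}=\X^{\eps,12}_{0,\tau}-\frac12X^{\eps,1}_{0,\tau}X^{\eps,2}_{0,\tau}$. So (\ref{EqLower}), applied to $X^\eps_{0,\cdot}$, gives $|A^{12}|_{L^2}\geq c\delta^2$ for small $\eps$. The variables $A^{ij}$, $i<j$, have equal variance, and they are orthogonal, as one sees by changing the sign of one component. Hence $|\Xi|_{L^2}\geq c\delta^2$. Since $\Xi$ is a Gaussian polynomial of degree two, (A2) and the Paley--Zygmund inequality give $c_1,c_2>0$ with
\begin{equation*}
\PP\bigl(|\Xi|\geq2c_1\delta^2\bigr)\geq c_2.
\end{equation*}

Now apply the Euler estimate (\ref{EqEuler}) on $[0,\tau]$. The antisymmetric part of its second level is $\Xi$. The first level and the symmetric part of the second level tend to $0$ in $L^2$, because $v^\eps(\tau)\to0$. By (\ref{EqUpper}) and remark \ref{RemSmooth}, the third level, the fourth level and the error term have $L^2$ norms at most $C\delta^3$, $C\delta^4$ and $C\delta^5$. Thus
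\begin{equation*}
\limsup_{\eps\to0}\ \bigl|Y_\tau^\eps-y_0-\Xi\bigr|_{L^2}\leq C\delta^3.
\end{equation*}
By Chebyshev's inequality, $\liminf_{\eps\to0}\PP(|Y_\tau^\eps-y_0|\geq c_1\delta^2)\geq c_2-C\delta^2$. This is positive for small $\delta$.
\end{proof}

We can now prove the result stated in the introduction.\medskip

\begin{proof}[Proof of Theorem \ref{ThMain}]
Statement (a) is condition \ref{Cond}, and it is equivalent to (b) by theorem \ref{ThNatural}. It implies (c) by theorem \ref{ThLift}, since $C^\eps=0$. The continuity theorem (A5) leads from (c) to (d), and (d) clearly implies (e). Tightness in $C([0,1],\R^e)$ along a sequence forces $Y^\eps_{\tau_\eps}\to y_0$ in probability along that sequence whenever $\tau_\eps\to0$. So (e) implies (a) by theorem \ref{ThBlowUp}. Independence of the mollifier is part of theorem \ref{ThLift}. The upper bound in (\ref{EqSize}) is (\ref{EqUpper}), and the lower bound follows from (\ref{EqLower}) and (A1).
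\end{proof}

\begin{corollary}
In the setting of theorem \ref{ThMain}, fix the vector fields. The solutions of (\ref{EqWZ}) converge uniformly in probability for every starting point if and only if (a) holds or the vector fields commute. In particular, for fractional Brownian motion with $H\leq1/4$ they do so only for commuting vector fields.
\end{corollary}

\begin{proof}
If the vector fields commute, then $Y_t^\eps=\exp(\sum_iX^{\eps,i}_{0,t}V_i)y_0$, which converges. Otherwise apply theorem \ref{ThMain}.
\end{proof}

\subsection{Examples\label{SecExamples}}

(1) \textit{Concave variance.} Every continuous, concave, increasing $v$ on $[0,\infty)$ with $v(0)=0$ is a variance function, by P\'olya's criterion. By $v'\leq v/t$ and Hardy's inequality, (a) is then equivalent to $\int_{0+}v(t)^2t^{-2}\dd t<\infty$. If $v(t)=t^{1/2}(\log1/t)^{-\beta}$ near $0$, the process lifts exactly when $\beta>1/2$. These processes are not covered by \cite{FV10,FGGR}: since $n\,v(1/n)^\varrho\to\infty$, the covariance has infinite $\varrho$-variation for every $\varrho<2$.\medskip

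(2) \textit{Random Fourier series.} Let each component be an independent copy of the increment process of $\sum_{n\geq1}\sqrt{a_n}\,(g_n\cos nt+g_n'\sin nt)$, assumed continuous. By lemma \ref{LemSpec} it lifts if and only if
\begin{equation*}
\sum_{n\geq1}n^2a_n^2<\infty,
\end{equation*}
however irregular the coefficients are. If $a_n=n^{-2H}$ for powers of two and $a_n=0$ otherwise, with $0<H<1$, then $v(t)\asymp t^{2H}$ near $0$, as for fractional Brownian motion. The threshold is nevertheless $H>1/2$.\medskip

(3) \textit{Correlated components.} Let $d=2$, $\nu_{11}=\nu_{22}=|\xi|^{1-2H}\dd\xi$ and $\nu_{12}=\mathrm i\gamma\,\mathrm{sgn}(\xi)\,\nu_{11}$, with $0<|\gamma|<1$. This is a non-degenerate pair of fractional Brownian motions, and it has a natural area exactly when $H>1/4$. For $1/4<H\leq1/2$ the constants
\begin{equation*}
C_{12}^\eps=\gamma\int_{|\xi|\geq1}|\hat\rho(\eps\xi)|^2|\xi|^{-2H}\dd\xi+O(1)
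\end{equation*}
diverge, so the correction in (\ref{EqRenorm}) cannot be omitted.

\appendix

\section{Appendix: Rough Paths\label{App}}

We denote by $G^N(\R^d)$ the free step-$N$ nilpotent group, realized in the truncated tensor algebra, and by $\Vert\cdot\Vert$ its Carnot--Carath\'eodory norm. The coordinate of $\mathbf g\in G^N(\R^d)$ along a word $w$ is $\mathbf g^w$. A path in the group has increments $\X_{s,t}=\X_s^{-1}\otimes\X_t$. Its H\"older and variation norms, and the H\"older rough path distance, are the homogeneous ones of \cite[Chapter 8]{FVbook}. We use the following standard facts.

\begin{itemize}
\item[(A1)] $\Vert\mathbf g\Vert\asymp\max_{1\leq|w|\leq N}|\mathbf g^w|^{1/|w|}$; see \cite[Chapter 7]{FVbook}.

\item[(A2)] If $F$ lies in the sum of the Wiener chaoses of order at most $m$, then $|F|_{L^q}\leq C_mq^{m/2}|F|_{L^2}$ for $q\geq1$. All $L^q$ norms, $0<q<\infty$, are equivalent on this space; see \cite[Chapter 5]{Janson}.

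\item[(A3)] If a continuous process $Z$ on $[0,1]$ with values in a metric space satisfies $|d(Z_s,Z_t)|_{L^q}\leq K\sqrt q\,|t-s|^\beta$ for all $q\geq1$, then for $\alpha<\beta$ its $\alpha$-H\"older norm has $L^q$ norm at most $C_{\alpha,\beta}K\sqrt q$. This follows from the Garsia--Rodemich--Rumsey lemma; see \cite[Appendix A]{FVbook}.

\item[(A4)] If $G^N(\R^d)$-valued processes starting at $1$ satisfy the hypothesis of (A3) with a common $K$, and converge in probability at each time, then for $\alpha<\beta$ they converge in $\alpha$-H\"older rough path distance in every $L^q$; see \cite[Appendix A]{FVbook}.

\item[(A5)] Let $V_i\in C_b^\infty$ and $4<p<5$. The solution of the rough differential equation $\dd Y=V(Y)\dd\X$, $Y_0=y_0$, depends continuously on the $G^4(\R^d)$-valued driver $\X$, from the $p$-variation to the uniform topology. With $V_w=V_{i_1}\cdots V_{i_m}$ for $w=i_1\dots i_m$, acting on the identity map,
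\begin{equation}
\Bigl|Y_t-y_0-\sum_{1\leq|w|\leq4}V_w\mathrm{Id}(y_0)\,\X^w_{0,t}\Bigr|\leq C_{V,p}\,\Vert\X\Vert^5_{p\text{-var};[0,t]};  \label{EqEuler}
\end{equation}
see \cite[Chapter 10]{FVbook}. For the driver (\ref{EqRenorm}), the rough differential equation is the ordinary one with the additional drift $\sum_{i<j}C^\eps_{ij}[V_i,V_j]$; see \cite{FO09} and \cite[Chapter 12]{FVbook}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BCF} Y. Bruned, I. Chevyrev and P. Friz. Examples of renormalized SDEs. In \emph{Stochastic Partial Differential Equations and Related Fields}, Springer Proc. Math. Stat. 229, 2018.

\bibitem{CF} T. Cass and E. Ferrucci. On the Wiener chaos expansion of the signature of a Gaussian process. \emph{Probab. Theory Related Fields}, 189, 2024.

\bibitem{CN} P. Cheridito and D. Nualart. Stochastic integral of divergence type with respect to fractional Brownian motion with Hurst parameter $H\in(0,1/2)$. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 41:1049--1081, 2005.

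\bibitem{CQ} L. Coutin and Z. Qian. Stochastic analysis, rough path analysis and fractional Brownian motions. \emph{Probab. Theory Related Fields}, 122:108--140, 2002.

\bibitem{FGL} P. Friz, P. Gassiat and T. Lyons. Physical Brownian motion in a magnetic field as a rough path. \emph{Trans. Amer. Math. Soc.}, 367:7939--7955, 2015.

\bibitem{FGGR} P. Friz, B. Gess, A. Gulisashvili and S. Riedel. The Jain--Monrad criterion for rough paths and applications to random Fourier series and non-Markovian H\"ormander theory. \emph{Ann. Probab.}, 44:684--738, 2016.

\bibitem{FO} P. Friz and H. Oberhauser. Isoperimetry and rough path regularity. arXiv preprint, November 2007.

\bibitem{FO09} P. Friz and H. Oberhauser. Rough path limits of the Wong--Zakai type with a modified drift term. \emph{J. Funct. Anal.}, 256:3236--3256, 2009.

\bibitem{FV10} P. Friz and N. Victoir. Differential equations driven by Gaussian signals. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 46:369--413, 2010.

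\bibitem{FVbook} P. Friz and N. Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem{GK} P. Gassiat and T. Klose. Gaussian rough paths lifts via complementary Young regularity. \emph{Electron. Commun. Probab.}, 29, 2024.

\bibitem{Hairer} M. Hairer. Renormalisation in the presence of variance blowup. arXiv preprint, 2024.

\bibitem{Janson} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{KK} T. Kawada and N. K\^ono. On the variation of Gaussian processes. In \emph{Proceedings of the Second Japan--USSR Symposium on Probability Theory}, Lecture Notes in Math. 330, pages 176--192. Springer, 1973.

\bibitem{Lyons} T. Lyons. Differential equations driven by rough signals. \emph{Rev. Mat. Iberoamericana}, 14:215--310, 1998.

\bibitem{LV} T. Lyons and N. Victoir. An extension theorem to rough paths. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 24:835--847, 2007.

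\bibitem{MU} J. Magnen and J. Unterberger. From constructive field theory to fractional stochastic calculus (I). \emph{Ann. Henri Poincar\'e}, 12:1199--1226, 2011.

\bibitem{Taylor} S. J. Taylor. Exact asymptotic estimates of Brownian path variation. \emph{Duke Math. J.}, 39:219--241, 1972.

\end{thebibliography}

\end{document}
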